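\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{conjA}{Conjecture A}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\DeclareMathOperator{\SD}{SD}

\title{Exact exponents and a Lefschetz principle for arithmetic Kakeya}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute sum-difference exponents exactly for an infinite family of configurations of four real slopes. The values are $2-\frac1{2n}$, $n\ge2$. In particular, the Katz--Tao bound $7/4$ is attained by explicit algebraic slopes.

We also prove that arithmetic Kakeya exponents, in any dimension and over any field, are continuous functions of the polynomial relations satisfied by the slopes. It follows that the values above are limits of exponents of rational slopes, and that near-extremal examples have size bounded independently of the slopes. Finally, we show that the arithmetic Kakeya conjecture over any one finitely generated field of characteristic zero is equivalent to the conjecture over $\Q$.
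\end{abstract}

\maketitle

\section{Introduction}

The Kakeya conjecture predicts that a subset of $\R^n$ with a unit segment in every direction has dimension $n$. Wang and Zahl \cite{WZ} proved it for $n=3$. In high dimensions, an important source of bounds is the arithmetic method of Bourgain \cite{Bourgain} and Katz--Tao \cite{KT1,KT2}, which leads to the following problem. We state it in the entropy form of Green and Ruzsa \cite{GR}. Every random variable whose entropy is taken in this paper has finite support.

\begin{conjA}
For each $\varepsilon>0$ there is a finite $R\subset\Q$ such that all integer random variables $X,Y$ satisfy
\[
H(Y)\le(1+\varepsilon)\max_{r\in R}H(X+rY).
\]
\end{conjA}

In the formulation of Katz and Tao \cite[Definition 3.1]{KT2} the slopes are real numbers, and we shall allow any field $F$. Put $\pi_t(x,y)=x+ty$ for $t\in F$, and $\pi_\infty(x,y)=y$. Given a finite $R\subset F\cup\{\infty\}$ and a further slope $s\notin R$, the \emph{sum-difference exponent} $\SD(R;s)$ is the least $\beta$ such that
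\[
H(\pi_s(X,Y))\le\beta\max_{r\in R}H(\pi_r(X,Y))
\]
whenever $X,Y$ take values in a common $F$-vector space. Write $\beta(R)=\SD(R;\infty)$, and let $\beta_0(F)$ be the infimum of $\beta(R)$ over finite $R\subset F$. Conjecture A says that $\beta_0(\Q)=1$. Katz and Tao \cite{KT2} proved $\beta_0(\Q)\le1.675\ldots$.

The individual exponents are poorly understood. Pohoata and Zakharov \cite{PZ} remark that $\beta(R)$ is not known for a single set of three or more rational slopes. The most studied case is $\SD(\{0,1,\infty\};-1)$. It is at least $\log12/\log4=1.7924\ldots$ by a construction of Shin \cite{Shin}, and the upper bound $11/6$ of \cite{KT1} has recently been lowered by about $0.01$, see \cite{Farnamfar,Shin}. For four slopes, Katz and Tao \cite{KT1} proved $\SD(\{0,1,2,\infty\};-1)\le7/4$. Tao \cite{Tao} studied how fast the exponent approaches the trivial value $2$ as $s$ becomes complicated relative to $R$.

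Our first result gives exact values. To the best of our knowledge, they are the first ones in characteristic zero other than $2$.

\begin{theorem}\label{thm:exact}
Let $a,b\ge1$ be integers and $n=a+b$. Let $\lambda\in\C$ be transcendental, or algebraic of degree at least $2n$. Then
\[
\SD\big(\{0,1,\lambda,\infty\};\ \lambda^a(1-\lambda)^b\big)=2-\frac1{2n}.
\]
Equivalently, with $s=\lambda^a(1-\lambda)^b$, we have $\beta\big(\{0,\frac1s,\frac1{s-1},\frac1{s-\lambda}\}\big)=2-\frac1{2n}$.
\end{theorem}

For example, $a=b=1$ and $\lambda=2^{1/4}$ give exactly $7/4$. The four-slope configuration of Katz and Tao is a translate of the member $\lambda=-1$ of the same family. The upper bound in Theorem \ref{thm:exact} is their argument, run along a path of length $n$. The new point is that this argument loses nothing. The matching example is a product of four pieces, one for each slope in $R$.

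To return to rational slopes we need to understand how the exponent depends on the slopes. We do this for the generalized problem of Pohoata and Zakharov \cite{PZ}. By a \emph{pattern} we mean a list $R$ of $k$ distinct points which affinely span $F^d$. Let $\beta(R)$ be the least $\beta$ such that
\begin{equation}\label{eq:gen}
H(Y_1,\ldots,Y_d)\le\beta\max_{r\in R}H(X+r_1Y_1+\ldots+r_dY_d)
\end{equation}
whenever $X,Y_1,\ldots,Y_d$ take values in a common $F$-vector space. Then $1\le\beta(R)\le d+1$.

Fix $k$ and $d$, and let $R_n$ and $R$ be patterns over fields $F_n$ and $F$, possibly of different characteristics. We write $R_n\to R$ if for every polynomial $P$ with integer coefficients in the $kd$ coordinates,
\[
P(R_n)=0\iff P(R)=0\qquad\text{for all sufficiently large }n.
\]
For instance, if the coordinates of a pattern are rational functions of $\lambda$ over $\Q$, then its values at any sequence of distinct rationals converge to its value at a transcendental number. Likewise, the reductions modulo $p$ of a rational pattern converge to that pattern as $p\to\infty$.

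\begin{theorem}\label{thm:lef}
If $R_n\to R$, then $\beta(R_n)\to\beta(R)$.
\end{theorem}

One half of this is formal, because a fixed example for $R$ specializes to $R_n$. The content is that examples for $R_n$, however large, can be transported back to $R$.

\begin{cor}\label{cor}
\leavevmode
\begin{itemize}
\item[(i)] As $\lambda$ runs through any sequence of distinct rationals, the exponent in Theorem \ref{thm:exact} tends to $2-\frac1{2(a+b)}$.
\item[(ii)] For all $k,d$ and $\varepsilon>0$ there is $N=N(k,d,\varepsilon)$ with the following property. For every field $F$ and every pattern $R$ of $k$ points in $F^d$, inequality \eqref{eq:gen} with $\beta=\beta(R)-\varepsilon$ fails for some $(X,Y_1,\ldots,Y_d)$ taking at most $N$ values.
\item[(iii)] For fixed $k$ and $d$, the numbers $\beta(R)$ over all fields form a countable compact set. The exponents of patterns over finite fields are dense in it.
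\end{itemize}
\end{cor}

By (i), the bound $7/4$ is the best one valid for the whole family $a=b=1$, even if only rational slopes are allowed. By (ii), Conjecture A is equivalent to the apparently weaker statement in which $R$ may depend on the size of the support of $(X,Y)$, provided that $|R|$ depends only on $\varepsilon$.

Our last result compares the conjecture over different fields. Put $\theta(F)=1-1/\beta_0(F)$.

\begin{theorem}\label{thm:fields}
Let $F$ be an extension of degree $m$ of a rational function field $\Q(T_1,\ldots,T_e)$, where $e\ge0$. Then
\[
\frac{\theta(\Q)}m\le\theta(F)\le\theta(\Q).
\]
In particular, $\beta_0(F)=1$ if and only if Conjecture A holds.
\end{theorem}

These results fall short of Conjecture A, and they do not improve the bound $1.675\ldots$. We also do not obtain an exact value for a fixed set of rational slopes. Because of the factor $1/m$, we cannot show that the real-slope conjecture $\beta_0(\R)=1$ implies Conjecture A.

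Section \ref{s:prelim} collects standard tools. Theorem \ref{thm:exact} is proved in Section \ref{s:exact}. Section \ref{s:maps} contains the main lemma for Theorem \ref{thm:lef}, which is proved together with Corollary \ref{cor} in Section \ref{s:lef}. Theorem \ref{thm:fields} is proved in Section \ref{s:fields}.

\section{Preliminaries}\label{s:prelim}

\subsection{Shannon entropy}
Logarithms are natural. We use submodularity in the following form: if $W$ is a function of $U$ and also a function of $V$, then
\begin{equation}\label{eq:sub}
H(U,V)+H(W)\le H(U)+H(V).
\end{equation}
We also need the usual random binning lemma of source coding.

\begin{lemma}\label{lem:bin}
Let $H(Y)>0$, and let $Y^N$ consist of $N$ independent copies of $Y$. For each $N$, let $\Phi$ be a random map on the range of $Y^N$ such that
\[
\Pr[\Phi(y)=\Phi(y')]\le\exp(-\tfrac32NH(Y))\qquad\text{for all }y\ne y'.
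\]
Then some outcome of $\Phi$ satisfies $H(\Phi(Y^N))\ge NH(Y)-o(N)$.
\end{lemma}

\begin{proof}
By the law of large numbers, $Y^N$ lies with probability $1-o(1)$ in a set $\mathcal T$ of size at most $\exp(\frac54NH(Y))$. A given element of $\mathcal T$ has the same image as some other element of $\mathcal T$ with probability $o(1)$. Hence, for some outcome of $\Phi$, one can recover $Y^N$ from $\Phi(Y^N)$ with probability $1-o(1)$. Fano's inequality gives $H(Y^N|\Phi(Y^N))=o(N)$.
\end{proof}

\subsection{Changes of field and of coordinates}
By restricting or extending scalars, one sees that the exponents do not change when $F$ is replaced by any other field containing the slopes. Over $\Q$, a generic linear functional followed by clearing denominators reduces us to integer random variables. So our $\beta(R)$ agrees with that of \cite{PZ}.

Let $\gamma$ be a M\"obius transformation over $F$. From $(X,Y)$ we obtain, by an invertible linear substitution, a pair $(X',Y')$ such that $\pi_t(X',Y')$ is a nonzero multiple of $\pi_{\gamma(t)}(X,Y)$ for every $t$. In particular,
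\begin{equation}\label{eq:mob}
H(\pi_t(X',Y'))=H(\pi_{\gamma(t)}(X,Y))\qquad\text{for all }t\in F\cup\{\infty\},
\end{equation}
and $\SD(\gamma(R);\gamma(s))=\SD(R;s)$. Taking $\gamma(t)=1/(s-t)$ shows that the two statements in Theorem \ref{thm:exact} are equivalent.

\subsection{Directions in an interval}
The next lemma follows Green and Ruzsa \cite{GR}. We include a proof to keep track of the exponent. Write $[N]=\{0,\ldots,N-1\}$.

\begin{lemma}\label{lem:interval}
Let $0<\theta<\theta(\Q)$ and let $S\subset\Q$ be finite. For all large $N$ there is $f:[N]\to[N]$ such that
\[
|\{f(v)+tv:v\in[N]\}|\le N^{1-\theta}\qquad\text{for every }t\in S.
\]
\end{lemma}

\begin{proof}
We may assume $|S|\ge2$. Choose $\beta<\beta_0(\Q)$ with $1/\beta<1-\theta$. Since $\beta<\beta(S)$, Ruzsa's equivalence between entropies and cardinalities (\cite{Ruzsa}, see also \cite[Section 2]{PZ}) provides a finite $G\subset\Z^2$ with $|\pi_\infty(G)|>|\pi_t(G)|^\beta$ for all $t\in S$. Pass to a subset on which $\pi_\infty$ is injective and has the same image. Then take a Cartesian power and embed it in $\Z^2$ using expansions in a large base. In this way we may assume that $\pi_\infty$ is injective on $G$, that $|G|\ge N$, and that $|\pi_t(G)|=O(N^{1/\beta})$ for $t\in S$.

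Let $\xi\in(0,1)$ be uniformly random and put $\psi(x)=\lfloor N\{\xi x\}\rfloor$. Two distinct integers have the same image with probability at most $2/N$. So for some $\xi$, at most $3|G|^2/N$ ordered pairs of elements of $\pi_\infty(G)$ have equal images. By the Cauchy--Schwarz inequality, the set $B=\psi(\pi_\infty(G))$ has size at least $N/3$. Choosing translates at random, we can cover $[N]$ by $O(\log N)$ sets $B+z$ with $z\in\Z$.

Write each $v\in[N]$ as $\psi(y)+z$ with $(x,y)\in G$ and $z$ one of these translations, and set $f(v)=\psi(x)$. Let $t=p/q\in S$. The difference $q\psi(x)+p\psi(y)-\psi(qx+py)$ takes $O(1)$ values. Hence $qf(v)+pv$ takes $O(N^{1/\beta}\log N)$ values.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{s:exact}

Throughout this section $R=\{0,1,\lambda,\infty\}$, $s=\lambda^a(1-\lambda)^b$ and $n=a+b$.

\subsection{The upper bound}
We prove a homogeneous inequality, in the terminology of \cite{PZ}. It requires no assumption on the degree of $\lambda$.

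\begin{prop}\label{prop:upper}
Suppose that $0,1,\lambda,s$ are distinct. Let $h=\max_{r\in R}H(\pi_r(X,Y))$. Then
\[
H(\pi_s(X,Y))+(2n-1)H(X,Y)\le(4n-1)h.
\]
\end{prop}

Since $H(X,Y)\ge H(\pi_s(X,Y))$, this gives $\SD(R;s)\le(4n-1)/(2n)$.

\begin{proof}
For distinct slopes $e,e',p$, let $\kappa(e,e';p)\ne0$ be the scalar $\kappa$ for which $\pi_p$ is proportional to $\pi_{e'}-\kappa\pi_e$. The quotient
\[
\frac{\kappa(e,e';p)}{\kappa(e,e';q)}=\frac{(e'-p)(e-q)}{(e-p)(e'-q)}
\]
is a cross-ratio, with the usual interpretation at $\infty$. Suppose that $\{e,e',p,q\}=R$. The quotient equals $\lambda^{\pm1}$ if $\{e,e'\}$ is $\{0,\infty\}$ or $\{1,\lambda\}$. It equals $(1-\lambda)^{\pm1}$ if $\{e,e'\}$ is $\{1,\infty\}$ or $\{0,\lambda\}$. Exchanging $p$ and $q$ inverts it. So, given any $e'\in R$, we can choose $e,p,q\in R$ to make the quotient equal to $\lambda$, and we can also choose them to make it equal to $1-\lambda$.

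We now choose slopes $e_0,\ldots,e_n$ and $p_i,q_i$ for $1\le i\le n$, and write
\[
u_i=\kappa(e_{i-1},e_i;p_i),\qquad v_i=\kappa(e_{i-1},e_i;q_i).
\]
Start with $e_n=0$, $e_{n-1}=\infty$, $p_n=\lambda$ and $q_n=s$, so that $u_n/v_n=\lambda/s$. For $i=n-1,\ldots,1$, choose $e_{i-1},p_i,q_i\in R$ so that $u_i/v_i$ equals $\lambda$ for $a-1$ of the indices and $1-\lambda$ for the other $b$. Then
\[
u_1\cdots u_n=v_1\cdots v_n=:c,
\]
and all the chosen slopes except $q_n$ belong to $R$.

Let $Z=(Z_0,\ldots,Z_n)$ be a Markov chain in which $(Z_{i-1},Z_i)$ has the law of $(\pi_{e_{i-1}}(X,Y),\pi_{e_i}(X,Y))$. Put $L=H(X,Y)$. By the chain rule,
\begin{equation}\label{eq:chain}
H(Z)=nL-\sum_{i=1}^{n-1}H(Z_i)\ge nL-(n-1)h.
\end{equation}
Define $U_i=Z_i-u_iZ_{i-1}$ and $V_i=Z_i-v_iZ_{i-1}$, and let $U,V$ be the corresponding $n$-tuples. Each of the variables $Z_i,U_i,V_i$ has entropy at most $h$, except that $H(V_n)=H(\pi_s(X,Y))$. Telescoping gives
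\[
\nu:=Z_n-cZ_0=\sum_{i=1}^nu_{i+1}\cdots u_nU_i=\sum_{i=1}^nv_{i+1}\cdots v_nV_i.
\]

The variable $\nu$ is a function of $U$ and of $(Z_0,Z_n)$, and these two together determine $Z$. By \eqref{eq:sub},
\[
H(Z)+H(\nu)\le(n+2)h.
\]
Next, $V$ is determined by $\nu,V_1,\ldots,V_{n-1}$, so
\[
H(V)\le H(\nu)+(n-1)h.
\]
Finally, $V_n$ is a function of $V$ and of $(Z_{n-1},Z_n)$. These two together determine $Z$, because every $v_i$ is nonzero. By \eqref{eq:sub} again,
\[
H(Z)+H(V_n)\le H(V)+L.
\]
The sum of the three inequalities is $2H(Z)+H(V_n)\le(2n+1)h+L$. Now apply \eqref{eq:chain}.
\end{proof}

\subsection{The lower bound}
The basic piece consists of polynomials in $\lambda$ with bounded integer coefficients. Their degree is the largest for which the target projection is still injective.

\begin{lemma}\label{lem:piece}
Let $P,Q\in\Z[t]$ be nonzero and coprime over $\Q$, with $\max(\deg P,\deg Q)=D\ge1$. Suppose that $1,\lambda,\ldots,\lambda^{2D-1}$ are linearly independent over $\Q$. Let $\tau=P(\lambda)/Q(\lambda)$, and let $\mu=P_1(\lambda)/Q_1(\lambda)$, where $P_1,Q_1\in\Z[t]$ are nonzero of degree at most one. Then for every $N$ there are complex random variables $X,Y$ with
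\begin{align*}
H(\pi_\tau(X,Y))&=2D\log N,\\
H(\pi_t(X,Y))&\le D\log N+O(1)\qquad\text{for }t\in\{0,1,\infty\},\\
H(\pi_\mu(X,Y))&\le(D+1)\log N+O(1),
\end{align*}
where the implied constants do not depend on $N$.
\end{lemma}

\begin{proof}
Let $A,B$ be polynomials of degree less than $D$ whose coefficients are independent and uniform in $[N]$. Put $X=A(\lambda)$ and $Y=B(\lambda)$. Each of $A$, $A+B$ and $B$ has $D$ integer coefficients of size $O(N)$, and $Q_1A+P_1B$ has $D+1$ such coefficients. This gives the two upper bounds.

The polynomial $QA+PB$ has degree less than $2D$. It is therefore determined by its value at $\lambda$, which is $Q(\lambda)\pi_\tau(X,Y)$. The linear map $(A,B)\mapsto QA+PB$ is injective on pairs of polynomials of degree less than $D$. Indeed, $QA+PB=0$ implies $P\mid A$ and $Q\mid B$. Since $P$ or $Q$ has degree $D$, one of $A,B$ vanishes, and then so does the other. Hence $\pi_\tau(X,Y)$ is uniform on $N^{2D}$ values.
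\end{proof}

For each slope $r\in R$, let $\gamma_r$ be the M\"obius transformation in the table below. It maps $R\setminus\{r\}$ onto $\{0,1,\infty\}$.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c}
r&\gamma_r(t)&\gamma_r(r)&\gamma_r(s)&D_r\\\hline
\lambda&t&\lambda&\lambda^a(1-\lambda)^b&n\\
1&\dfrac t\lambda&\dfrac1\lambda&\lambda^{a-1}(1-\lambda)^b&n-1\\
0&\dfrac{1-t}{1-\lambda}&\dfrac1{1-\lambda}&\dfrac{1-\lambda^a(1-\lambda)^b}{1-\lambda}&n\\
\infty&\dfrac{\lambda(1-t)}{(1-\lambda)t}&\dfrac{-\lambda}{1-\lambda}&\dfrac{1-\lambda^a(1-\lambda)^b}{\lambda^{a-1}(1-\lambda)^{b+1}}&n
\end{array}
\]
The polynomial $1-t^a(1-t)^b$ equals $1$ at $t=0$ and at $t=1$. So the fractions in the fourth column are in lowest terms, and their degrees are the numbers $D_r$. Note that $1\le D_r\le n$ and $\sum_rD_r=4n-1$.

Apply Lemma \ref{lem:piece} with $\tau=\gamma_r(s)$ and $\mu=\gamma_r(r)$, and then use \eqref{eq:mob}. We obtain a pair $(X_r,Y_r)$ for which $\pi_s$ has entropy $2D_r\log N$. Up to $O(1)$, its projection $\pi_r$ has entropy at most $(D_r+1)\log N$, and its projections $\pi_t$ for $t\in R\setminus\{r\}$ have entropy at most $D_r\log N$.

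Take the four pairs to be independent, and form the $\C^4$-valued variables $X=(X_r)_{r\in R}$ and $Y=(Y_r)_{r\in R}$. Each slope of $R$ incurs the extra $\log N$ in exactly one coordinate. Therefore
\[
H(\pi_s(X,Y))=2(4n-1)\log N,\qquad \max_{t\in R}H(\pi_t(X,Y))\le4n\log N+O(1).
\]
Letting $N\to\infty$ gives $\SD(R;s)\ge(4n-1)/(2n)$. Together with Proposition \ref{prop:upper}, this proves Theorem \ref{thm:exact}.

\section{Almost linear maps between different fields}\label{s:maps}

Suppose that $R_n\to R$. Let $A$ be the subring of $F$ generated by the coordinates of $R$. We may assume that $F$ is the fraction field of $A$. The ideal of integer polynomials vanishing at $R$ is finitely generated. So for all large $n$ there is a ring homomorphism $\sigma_n:A\to F_n$ which sends $R$ to $R_n$. By the definition of convergence,
\begin{equation}\label{eq:nonzero}
\text{for each fixed nonzero $a\in A$, we have $\sigma_n(a)\ne0$ for all large $n$.}
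\end{equation}
We regard $F_n$-vector spaces as $A$-modules through $\sigma_n$.

In general there is no nonzero $A$-linear map from an $F_n$-vector space to an $F$-vector space. The next lemma supplies random maps which are nearly linear: their errors carry much less information than their values. The construction extends the random Freiman maps used in \cite{GR,PZ}.

\begin{lemma}\label{lem:maps}
There are an $F$-vector space $M$ and a nonzero $g\in A$ with the following property. For every $\varepsilon>0$ there are $h>0$, $n_0$, and a set $E\subset M$ of size at most $\exp(\varepsilon h)$, such that for $n\ge n_0$ every $F_n$-vector space $V$ admits a random map $\phi:V\to M$ satisfying:
\begin{itemize}
\item[(i)] for every outcome of $\phi$, all $r\in R$ and all $x,y_1,\ldots,y_d\in V$,
\[
g\Big(\phi(x)+\sum_lr_l\phi(y_l)\Big)-\phi\Big(gx+\sum_lgr_ly_l\Big)\in E;
\]
\item[(ii)] $\Pr[\phi(x)=\phi(x')]\le\exp(-(1-\varepsilon)h)$ whenever $x\ne x'$.
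\end{itemize}
\end{lemma}

\begin{proof}
First assume that $F$ has characteristic zero. Choose a transcendence basis $T=(T_1,\ldots,T_e)$ of $F$ over $\Q$ and a basis $\omega_1,\ldots,\omega_m$ of $F$ over $\Q(T)$, with all these elements in $A$. Clearing denominators, choose a nonzero $g\in\Z[T]$ such that
\begin{equation}\label{eq:matrix}
a\omega_i=\sum_{j=1}^m\sum_{\gamma\in\{0,\ldots,\Delta\}^e}c^a_{ij\gamma}T^\gamma\omega_j,\qquad c^a_{ij\gamma}\in\Z,
\end{equation}
for $a=g$ and for every $a=gr_l$ with $r\in R$. Here $\Delta$ is a constant, and \eqref{eq:matrix} is an identity in $A$. Let $M$ be the space of $\Q(T)$-linear maps $\ell:F\to\Q(T)$. It is an $F$-vector space under $(a\ell)(z)=\ell(az)$, and an element of $M$ is specified by its values at the $\omega_i$.

Let $L$ and $Q$ be large integers, and put $h=mL^e\log Q$. Implied constants below do not depend on $L$, $Q$ or $n$. Let $\xi:V\to\R/\Z$ be a Haar-random character of the discrete group $V$. For $x\in V$ define
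\[
u_{i,\alpha}(x)=\lfloor Q\{\xi(T^\alpha\omega_ix)\}\rfloor,\qquad
\phi(x)(\omega_i)=\sum_{\alpha\in[L]^e}u_{i,\alpha}(x)T^{-\alpha}.
\]

We check (i). The expression there has the form $\sum_{l=0}^da_l\phi(x_l)-\phi(\sum_{l=0}^da_lx_l)$, where each $a_l$ satisfies \eqref{eq:matrix}. Its value at $\omega_i$ is a Laurent polynomial with integer coefficients. For $\alpha\in[L-\Delta]^e$, the coefficient of $T^{-\alpha}$ is
\begin{equation}\label{eq:carry}
\sum_{l,j,\gamma}c^{a_l}_{ij\gamma}\,u_{j,\alpha+\gamma}(x_l)-u_{i,\alpha}\Big(\sum_la_lx_l\Big).
\end{equation}
By \eqref{eq:matrix} and the additivity of $\xi$, the same combination of the fractional parts $\{\xi(\cdot)\}$ is an integer of size $O(1)$. So \eqref{eq:carry} equals $Qz+z'$ for integers $z,z'=O(1)$, and thus lies in a fixed set of size $O(1)$. If $e\ge1$, there are $O(L^{e-1})$ other monomials which can occur, each with a coefficient of size $O(Q)$. If $e=0$, there are none. Hence all the expressions in (i) lie in a set $E$, independent of $n$, $V$ and $\xi$, with
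\[
\log|E|=O\big(L^e+L^{e-1}\log Q\big).
\]
Fix $L$ and $Q$ so large that $\log|E|\le\varepsilon h$ and $3\le Q^\varepsilon$.

We check (ii). Put $w=x-x'\ne0$. If $\phi(x)=\phi(x')$, then $\|\xi(T^\alpha\omega_iw)\|_{\R/\Z}\le1/Q$ for all $i$ and all $\alpha\in[L]^e$. By the Weierstrass theorem there is a nonnegative trigonometric polynomial $P$, of some degree $K=K(Q)$, which is at least $1$ on $\{\|t\|_{\R/\Z}\le1/Q\}$ and has mean at most $3/Q$. Then
\[
\Pr[\phi(x)=\phi(x')]\le\mathbb E\prod_{i,\alpha}P\big(\xi(T^\alpha\omega_iw)\big).
\]
Expand the product. The term with frequencies $(k_{i,\alpha})$, where $|k_{i,\alpha}|\le K$, has expectation zero unless $\sigma_n(\sum k_{i,\alpha}T^\alpha\omega_i)w=0$. The elements $T^\alpha\omega_i$ are linearly independent over $\Z$, and there are finitely many frequency vectors. So by \eqref{eq:nonzero}, once $n$ exceeds some $n_0$ independent of $V$ and $w$, only the zero vector contributes. The expectation is then at most $(3/Q)^{mL^e}\le\exp(-(1-\varepsilon)h)$.

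Now let $F$ have characteristic $p$. Then so does $F_n$ for large $n$. Replace $\Z$ and $\Q$ by $\F_p$ in the choice of $T$, $\omega_i$, $g$ and $M$. Let $\xi:V\to\F_p$ be a uniformly random linear functional, and put $u_{i,\alpha}(x)=\xi(T^\alpha\omega_ix)$ and $h=mL^e\log p$. This time \eqref{eq:carry} vanishes, so $\log|E|=O(h/L)$. For large $n$, the vectors $T^\alpha\omega_iw$ are linearly independent over $\F_p$ by \eqref{eq:nonzero}. So the probability in (ii) is exactly $\exp(-h)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lef}}\label{s:lef}

We keep the notation of Section \ref{s:maps}, and abbreviate $Y=(Y_1,\ldots,Y_d)$ and $r\cdot Y=\sum_lr_lY_l$.

First let $(X,Y)$ be defined over $F$. After choosing a basis and clearing denominators, its components take values in $A^j$ for some $j$. Apply $\sigma_n$ to each coordinate. Only finitely many differences of values are involved, so \eqref{eq:nonzero} shows that for large $n$ none of the entropies in \eqref{eq:gen} changes. Hence $\liminf\beta(R_n)\ge\beta(R)$.

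For the other direction, fix $0<\varepsilon<1/(4\beta(R))$, and take $h,n_0,E$ from Lemma \ref{lem:maps}. Let $n\ge n_0$, and let $X,Y_1,\ldots,Y_d$ take values in an $F_n$-vector space $V$, with $H(Y)>0$. Put
\[
\eta=\max_{r\in R_n}H(X+r\cdot Y).
\]
Take $N$ independent copies of $(X,Y)$, and view them as variables $X^N,Y_1^N,\ldots,Y_d^N$ with values in $V^N$. Let $J=\lceil2NH(Y)/h\rceil$, and let $\Phi:V^N\to M^J$ consist of $J$ independent maps given by Lemma \ref{lem:maps} for the space $V^N$. Set
\[
X'=\Phi(X^N),\qquad Y'_l=\Phi(Y_l^N).
\]

Two distinct values of $Y^N$ differ in one of their $d$ components. By (ii), they give the same value of $Y'$ with probability at most
\[
\exp(-(1-\varepsilon)hJ)\le\exp(-\tfrac32NH(Y)).
\]
By Lemma \ref{lem:bin}, we can fix $\Phi$ so that $H(Y')\ge NH(Y)-o(N)$.

Let $r\in R$. By (i), the variable $g(X'+r\cdot Y')$ is the sum of a function of $X^N+\sigma_n(r)\cdot Y^N$ and an element of $E^J$. Since $g\ne0$, this gives
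\[
H(X'+r\cdot Y')\le N\eta+J\varepsilon h\le N\eta+2\varepsilon NH(Y)+\varepsilon h.
\]
The variables $X',Y'_l$ take values in an $F$-vector space, so they satisfy \eqref{eq:gen} with $\beta=\beta(R)$. Dividing by $N$ and letting $N\to\infty$, we get
\[
H(Y)\le\beta(R)\big(\eta+2\varepsilon H(Y)\big).
\]
Thus $\beta(R_n)\le\beta(R)/(1-2\varepsilon\beta(R))$ for all $n\ge n_0$. As $\varepsilon$ can be arbitrarily small, Theorem \ref{thm:lef} follows.

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorems \ref{thm:exact} and \ref{thm:lef}, applied to the pattern $(0,\frac1s,\frac1{s-1},\frac1{s-\lambda})$.

For the other parts we first note that every sequence of patterns with fixed $k,d$ has a convergent subsequence. Let $\Z[x]$ be the polynomial ring in $kd$ variables. By a diagonal argument, pass to a subsequence along which each $P\in\Z[x]$ is either eventually zero or eventually nonzero. The polynomials of the first kind form a prime ideal $I$. The limit is the image of $x$ in the fraction field of $\Z[x]/I$. It is a pattern, because the distinctness of two points, and the spanning condition, each say that one of finitely many polynomials is nonzero.

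Suppose that (ii) fails. For each $n$ take a pattern $R_n$ which has no example of the required kind with at most $n$ values, and pass to a subsequence with $R_n\to R$. Fix variables violating \eqref{eq:gen} for $R$ with $\beta=\beta(R)-\varepsilon/2$. As above, they specialize to $R_n$ for large $n$, with the same entropies and no more values. Since $\beta(R_n)<\beta(R)+\varepsilon/2$ for large $n$, this is a contradiction.

For (iii), note that $\beta(R)$ depends only on the ideal of polynomials vanishing at $R$. There are countably many such ideals, since each is finitely generated. Compactness follows from Theorem \ref{thm:lef} and the existence of convergent subsequences. Finally, given $R$, list the nonzero elements of $A$ as $a_1,a_2,\ldots$, with repetitions if $A$ is finite. The ring $A[1/(a_1\cdots a_n)]$ is finitely generated, so its quotient by a maximal ideal is a finite field. For large $n$ the images of $R$ in these fields are patterns, and they converge to $R$.
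\end{proof}

\section{Arithmetic Kakeya over finitely generated fields}\label{s:fields}

In this section we prove Theorem \ref{thm:fields}. The inequality $\theta(F)\le\theta(\Q)$ holds because $\Q\subset F$. For the other inequality we begin with number fields.

\begin{prop}\label{prop:nf}
Let $K$ be a number field of degree $m$, and let $R\subset K$ be finite with $|R|\ge2$. Then $1/\beta(R)\le1-\theta(\Q)/m$.
\end{prop}

\begin{proof}
We may assume $\theta(\Q)>0$. Fix $0<\theta<\theta(\Q)$. Choose a basis $\omega_1=1,\omega_2,\ldots,\omega_m$ of $K$ over $\Q$, and let $\ell:K\to\Q$ be the first coordinate. For each $r\in K$ we have $c\,\ell((r+c)^{-1})\to1$ as the integer $c$ tends to infinity. Translating $R$ does not change $\beta(R)$. So we may assume that $r\ne0$ and $\ell(1/r)\ne0$ for every $r\in R$.

Apply Lemma \ref{lem:interval} to $S=\{1/\ell(1/r):r\in R\}$ to obtain $f:[N]\to[N]$. Let $y_1,\ldots,y_m$ be independent and uniform in $[N]$, and put
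\[
Y=y_1\omega_1+\ldots+y_m\omega_m,\qquad X=f(y_1).
\]
Then $H(Y)=m\log N$. For $r\in R$, the variable $X+rY$ has the same entropy as $Y+X/r$. The first coordinate of the latter is $y_1+\ell(1/r)f(y_1)$, which takes at most $N^{1-\theta}$ values. Each of the other coordinates takes $O(N)$ values. Hence
\[
H(X+rY)\le(m-\theta)\log N+O(1).
\]
Let $N\to\infty$ and then $\theta\to\theta(\Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $R\subset F$ be finite with $|R|\ge2$, and let $A$ be the $\Q$-algebra it generates. Represent multiplication on $F$ by $m\times m$ matrices over $\Q(T)$. For some nonzero $g\in\Q[T]$, the matrices of all elements of $A$ have entries in $\Q[T,1/g]$. Choose points $t_n\in\Q^e$ with $g(t_n)\ne0$, such that each nonzero polynomial vanishes at $t_n$ for only finitely many $n$.

Substituting $T=t_n$ makes $\Q^m$ into an $A$-module. A simple submodule is isomorphic to a quotient field $F_n$ of $A$, which therefore has degree at most $m$ over $\Q$. Let $R_n$ be the image of $R$ in $F_n$.

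If $a\in A$ is nonzero, then the determinant of its matrix is nonzero, and it remains nonzero at $t_n$ for large $n$. For such $n$ the element $a$ acts invertibly on $\Q^m$, so its image in $F_n$ is nonzero. This shows that $R_n\to R$. Theorem \ref{thm:lef} and Proposition \ref{prop:nf} give
\[
\frac1{\beta(R)}=\lim_{n\to\infty}\frac1{\beta(R_n)}\le1-\frac{\theta(\Q)}m.
\]
Taking the supremum over $R$ completes the proof.
\end{proof}

\end{document}
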